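\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\ub}{\bar{\mathbf{u}}}
\newcommand{\rb}{\bar\rho}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\E}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
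\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Instability of viscous vortex sheets]{Nonlinear instability of planar viscous vortex sheets for 3-d isentropic Navier-Stokes equations in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A jump of the tangential velocity in a viscous gas spreads into a shear layer of thickness $\sqrt t$, the viscous vortex sheet. For the 3-d isentropic Navier-Stokes equations this wave is known to be asymptotically stable when the transverse period is fixed. We prove that it is nonlinearly unstable in $\R^3$, for all viscosities and every nonzero jump. Smooth compactly supported perturbations of size $\e$ produce a normal velocity of order one at a time of order $|\ln\e|^2$, and this time is optimal. For a residual set of $H^s$ perturbations, no global solution converges uniformly to the layer, and the $L^2$ distance from a bounded solution to the layer grows like $e^{c\sqrt t}$ along a sequence of times. With transverse period $L$, the stability threshold is at most $e^{-cL}$. The main tool is an energy estimate for the fluid displacement which is uniform in the thickness of the layer.
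\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a viscous gas fill $\R^3$ and obey the isentropic compressible Navier-Stokes (CNS) equations
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho\uv)=0,\\
\p_t(\rho\uv)+\dv(\rho\uv\otimes\uv)+\nabla p(\rho)=\mu\Delta\uv+(\mu+\lambda)\nabla\dv\uv .
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$ and the velocity $\uv=(u_1,u_2,u_3)$, functions of $\xv=(x_1,x_2,x_3)$ and $t>0$. We take $p(\rho)=\rho^\gamma$ with $\gamma\ge1$, and constant viscosities with $\mu>0$ and $\lambda+\frac23\mu\ge0$.

Without viscosity, a planar Riemann problem in the $x_1$-direction is resolved by shocks, rarefaction waves and, if the tangential velocities of the two states differ, a vortex sheet. Up to a rotation and a Galilean transformation, a single vortex sheet is the stationary solution $(\rb,\,a\sgn(x_1)\E_2)$ of the Euler equations, with constants $\rb,a>0$. Its viscous version is the exact solution $(\rb,\ub)$ of \eqref{NS} given by
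\begin{equation}\label{sheet}
\ub(x_1,t)=a\,\Theta\bigg(\frac{x_1}{\sqrt{4\mu(t+t_0)/\rb}}\bigg)\E_2,\qquad
\Theta(X)=\frac2{\sqrt\pi}\int_0^Xe^{-s^2}ds,
\end{equation}
where $t_0>0$ fixes the initial thickness.

In one dimension, the viscous versions of the elementary waves are time-asymptotically stable. See \cite{Go,MN85} for shocks, \cite{MN86} for rarefaction waves and \cite{HMX} for contact waves. A basic question is which of these waves remain stable in several dimensions.

The first answers for CNS assumed periodicity in the transverse variables. Planar rarefaction waves were treated by Li-Wang \cite{LW} and Li-Wang-Wang \cite{LWW}, and planar shocks by Wang-Wang \cite{WW}. Huang-Xu-Yuan \cite{HXY} proved the stability of weak planar rarefaction waves under perturbations that are periodic in all three variables and have zero average. They pointed out that nonzero averages lead to other Riemann solutions. In particular, a nonzero average of the transverse momentum creates a vortex sheet, because the two end densities differ. Shocks under periodic perturbations were studied by Yuan \cite{Y}. Huang-Xin-Xu-Yuan \cite{HXXY} then proved that, for a fixed transverse period and a suitable $t_0$, the layer \eqref{sheet} is asymptotically stable whatever the size of the jump. See Yuan-Zhao \cite{YZ} for large data.

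Very recently the transverse periodicity has been removed for three of the four planar waves of the heat-conducting system. Stability in $\R^3$ was proved for rarefaction waves by Duan-Huang-Li-Xu \cite{DHLX}, for thermal contact waves by Huang-Li-Wu-Xu \cite{HLWX} and Li-Liu \cite{LL}, and for shocks by Huang-Xu \cite{HX}. The vortex sheet is the remaining wave. For the Euler equations it is always linearly unstable in three dimensions \cite{FM}, although supersonic sheets are locally stable in two \cite{CS}. Nonlinear instability of smooth shear flows in the inviscid limit goes back to Grenier \cite{Gr}, and thin incompressible vortex layers were analysed in \cite{CLS}. These results do not decide the stability of \eqref{sheet} at fixed viscosity, where the layer keeps spreading and every fixed wavelength is eventually stabilized. To our knowledge this question has been open.

In this paper we show that the answer is negative. So for the vortex sheet, the transverse periodicity cannot be removed.

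\medskip
We turn to the statements. The constants $\rb,a,t_0>0$ are arbitrary and fixed, and the initial data are
\begin{equation}\label{ic}
(\rho,\uv)(\xv,0)=(\rb,\ub(x_1,0))+(\phi_0,\psi_0)(\xv).
\end{equation}
We write $\Omega_L=\R\times(\R/L\mathbb Z)^2$.

\begin{Thm}\label{Thm1}
There are positive constants $c_0,c,C,L_0$ with the following properties.
\begin{itemize}
\item[i)] For every $L\ge L_0$ there are a field $\wv_L\in C_c^\infty(\R^3)$ and a time $T_L\in[cL^2,CL^2]$ such that
\[
\norm{\wv_L}_{H^s(\R^3)}\le C_s e^{-cL}\qquad\text{for all }s\ge0,
\]
the problem \eqref{NS}, \eqref{ic} with $(\phi_0,\psi_0)=(0,\wv_L)$ has a smooth solution on $[0,T_L]$, and
\begin{equation}\label{big}
\operatorname{meas}\{\xv\in\R^3:\ |u_1(\xv,T_L)|\ge c_0\}\ge e^{cL}.
\end{equation}
\item[ii)] The same holds with $\R^3$ replaced by $\Omega_L$ and \eqref{big} replaced by $\norm{u_1(T_L)}_{L^\infty}\ge c_0$.
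\item[iii)] Conversely, if $\e=\norm{(\phi_0,\psi_0)}_{H^8(\R^3)}$ is small, then the solution exists for $0\le t\le c|\ln\e|^2$ and satisfies $\norm{(\rho-\rb,\uv-\ub)(t)}_{L^\infty}\le\e^{1/2}$ there.
\end{itemize}
\end{Thm}

The instability is not a transient produced by special data. For $s\ge3$ let
\[
\mathcal X^s=\{(\phi_0,\psi_0)\in H^s(\R^3):\ \inf(\rb+\phi_0)>0\}.
\]
By a \emph{global solution} we mean one with $(\rho-\rb,\uv-\ub)\in C([0,\infty);\mathcal X^s)$ and $\nabla(\uv-\ub)\in L^2_{\rm loc}([0,\infty);H^s)$. We call it \emph{bounded} if $\sup_{\xv,t}(\rho+\rho^{-1}+|\uv|)<\infty$.

\begin{Thm}\label{Thm2}
There is a dense $G_\delta$ subset $\mathcal G$ of $\mathcal X^s$ such that every bounded global solution of \eqref{NS}, \eqref{ic} with $(\phi_0,\psi_0)\in\mathcal G$ satisfies
\begin{gather}
\limsup_{t\to\infty}\norm{u_1(t)}_{L^\infty(\R^3)}\ge \frac{c_0}2,\label{gen1}\\
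c\le\limsup_{t\to\infty}\frac{\ln\norm{(\rho-\rb,\uv-\ub)(t)}_{L^2(\R^3)}}{\sqrt t}\le C.\label{gen2}
\end{gather}
The constants $c,C>0$ do not depend on the solution. In particular, no global solution with data in $\mathcal G$ satisfies $\norm{(\rho-\rb,\uv-\ub)(t)}_{L^\infty}\to0$.
\end{Thm}

\begin{Rem}
The deviation is measured by the normal velocity $u_1$, which vanishes for the layer. It therefore cannot be removed by shifting the layer or by modulating its tangential profile. Part ii) of Theorem \ref{Thm1} shows that, for fixed $t_0$, the admissible size of perturbations in any stability theorem on $\Omega_L$ is at most exponentially small in $L$.
\end{Rem}

\begin{Rem}
We treat the single wave \eqref{sheet}, and not its superposition with shocks or rarefaction waves. Theorem \ref{Thm2} does not assert that the solutions with data in $\mathcal G$ are global. It also leaves open whether they approach the inviscid sheet in the weaker sense of $L^1_{\rm loc}$ convergence in the variable $\xv/t$.
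\end{Rem}

The proof follows one wave of length comparable to $L$ from $t=0$ to $t\sim L^2$. During this time the wave grows by a factor $e^{cL}$, and the thickness of the layer becomes a small fixed fraction of the wavelength. There are two difficulties.

First, the growth rate of the wave is of order $1/L$, whereas the usual energy estimate allows the rate $t^{-1/2}$, which is much larger for $t\ll L^2$. We pass to the fluid displacement and find an energy whose growth is governed by one linear functional, uniformly in the thickness of the layer and in the viscosity (Lemma \ref{Lem-energy}). Second, this wave is never the fastest one, and to leading order its $n$-th harmonic grows exactly $n$ times as fast. The finite thickness of the layer breaks this resonance with the favourable sign (Lemma \ref{Lem-mode}).

Several ideas are borrowed. The displacement variable is classical \cite{FR,Ho}. Oblique waves are used to lower the effective Mach number, as in \cite{FM}. The long-wave expansion of the growth rate is due to Drazin-Howard \cite{DH} in the incompressible case. The passage to the nonlinear problem through an approximate solution of high order is the method of Grenier \cite{Gr}.

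\medskip
Section 2 fixes the scaling and states three lemmas. Section 3 contains the linear estimates, the approximate solution and the proofs of the theorems. Two of the preliminary lemmas are proved in the appendix.

\section{Preliminaries}

\textbf{Scaling.} Let $q$ be a positive integer, to be chosen large, and set
\[
c_*=\sqrt{p'(\rb)},\qquad m=\frac a{c_*\sqrt{1+q^2}},\qquad k=\frac{2\pi\sqrt{1+q^2}}L,\qquad \nu=\frac{\mu k}{\rb\, mc_*}.
\]
We use the orthogonal coordinates
\[
x=kx_1,\qquad y=\frac{2\pi}L(x_2+qx_3),\qquad z=\frac{2\pi}L(qx_2-x_3).
\]
We measure velocities along these axes in units of $mc_*$, and time in units of $(kmc_*)^{-1}$. Until the proofs of the theorems, $t$ is the rescaled time and $\xv=(x,y,z)$. The layer becomes
\begin{equation}\label{U}
\ub=(0,U,qU),\qquad U=\Theta(x/\kappa),\qquad \kappa(t)^2=4\nu(t+\nu t_*),
\end{equation}
where $t_*=\rb\, m^2c_*^2t_0/\mu$ does not depend on $L$. Thus $m$ is the Mach number seen by the wave $e^{iy}$, $\kappa$ is the thickness relative to its length, and $\nu$ is a constant multiple of $1/L$. With $'=\p_x$ we have
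\begin{equation}\label{basic}
\p_tU=\nu U'',\qquad \frac{d\kappa}{dt}=\frac{2\nu}\kappa,\qquad \frac\nu{\kappa^2}=\frac1{4(t+\nu t_*)},\qquad \kappa\ge2\nu\sqrt{t_*}.
\end{equation}
Write $\rho=\rb(1+m\varrho)$ and $\uv=\ub+v$, and let $\cL=\Delta+\beta\nabla\dv$ with $\beta=(\mu+\lambda)/\mu>0$. Then $V=(\varrho,v)$ solves
\begin{equation}\label{sys}
\begin{aligned}
&\p_t\varrho+\uv\cdot\nabla\varrho+\frac{1+m\varrho}m\dv v=0,\\
&\p_tv+\uv\cdot\nabla v+v_1\ub'+\frac{(1+m\varrho)^{\gamma-2}}m\nabla\varrho=\frac\nu{1+m\varrho}\big(\cL v-m\varrho\,\ub''\big).
\end{aligned}
\end{equation}
The coefficients are smooth with bounded derivatives, so the classical local theory applies (see e.g. \cite{MN80}). Data in $H^s$, $s\ge3$, with positive density have a unique local solution. It continues, with all its regularity, as long as $V$ is bounded in $W^{2,\infty}$ and the density stays away from zero.

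\medskip
\textbf{Notations.} For complex functions of $x\in\R$, the $L^2$ product is $\ip\cdot\cdot$ (linear in the first slot), the $L^2$ norm is $\norm\cdot$, and the $H^s$ norm is $\norm\cdot_s$. When such a function is the amplitude of the mode $e^{iy}$, we write
\[
\nabla=(\p_x,i),\qquad \dv f=f_1'+if_2,\qquad \Delta=\p_x^2-1,\qquad D=\p_t+iU,\qquad \E_2=(0,1).
\]
Let $Q=\nabla\Delta^{-1}\dv$ and $P=1-Q$. These are complementary orthogonal projections of $L^2(\R;\mathbb C^2)$ which commute with $\p_x$, and
\begin{equation}\label{Q}
\norm{Qf}=\norm{\dv f}_{-1}\le\norm{\dv f}=\norm{\nabla Qf}.
\end{equation}
If $\xi=P\xi$, then $\xi_2=i\xi_1'$ and $\norm\xi=\norm{\xi_1}_1$. We shall use the unit vector
\[
g_*=2^{-1/2}(1,-i\sgn x)\,e^{-|x|}.
\]
Direct computation gives
\begin{equation}\label{gstar}
Pg_*=g_*,\qquad P(\sgn(x)g_*)=0,\qquad \ip\xi{g_*}=\sqrt2\,\xi_1(0)\quad\text{if }\xi=P\xi .
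\end{equation}

The first lemma gives the adjoint Kelvin-Helmholtz mode of the frozen inviscid layer.

\begin{Lem}\label{Lem-mode}
There are $m_1,\kappa_1\in(0,1)$ such that, for $0<m\le m_1$ and $0<\kappa\le\kappa_1$, the equation
\begin{equation}\label{adj}
(\sigma-iU)^2g=m^{-2}\nabla\dv g
\end{equation}
has a solution $\sigma\in\R$, $g\in H^\infty(\R;\mathbb C^2)$, smooth in $\kappa$, with the following properties.
\begin{itemize}
\item[i)] $\sigma$ is an analytic function of $(\kappa,m)$ near $(0,0)$, where it equals $1$. Moreover $|\sigma-1|\le\frac1{16}$ and $\p_\kappa\sigma\le-c<0$.
\item[ii)] $g\to g_*$ in $L^2$ as $(\kappa,m)\to(0,0)$.
\item[iii)] $|g|\le Ce^{-|x|/2}$, $\norm{\p_\kappa g}\le C\kappa^{-1/2}$, and $\norm{\p_x^jg}\le C_j\kappa^{1/2-j}$ for $j\ge1$.
\end{itemize}
The constants do not depend on $\kappa$ or $m$.
\end{Lem}

The proof is in the appendix. We write $\sigma(\kappa)$ when $m$ is fixed. The next lemma concerns the operator that drives the instability.

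\begin{Lem}\label{Lem-C}
Let $\cC=QUP$. For all $\kappa>0$,
\[
\norm\cC^2\le h(\kappa):=\frac14\iint\Theta'(X)\Theta'(Y)e^{-2\kappa|X-Y|}\,dXdY .
\]
The function $h$ is decreasing and $h<1$. As $\kappa\to0$, the operator $\cC^*\cC$ converges in norm to $\ip\cdot{g_*}g_*$.
\end{Lem}

\begin{proof}
For $\xi=P\xi$ we have $\norm{\cC\xi}=\norm{U'\xi_1}_{-1}$ by \eqref{Q}. Hence
\[
\norm\cC=\norm{(-\Delta)^{-1/2}U'(-\Delta)^{-1/2}}=\norm{\sqrt{U'}(-\Delta)^{-1}\sqrt{U'}}.
\]
The last operator has the kernel $\frac12\sqrt{U'(x)}\,e^{-|x-x'|}\sqrt{U'(x')}$, and its Hilbert-Schmidt norm is $h^{1/2}$. The properties of $h$ follow from $\int\Theta'=2$.

Since $H^1\subset C^{1/2}$, we have $U'\xi_1\to2\xi_1(0)\delta_0$ in $H^{-1}$ as $\kappa\to0$, uniformly for $\norm{\xi_1}_1\le1$. As $\norm{2\delta_0}_{-1}^2=2$, \eqref{gstar} gives $\norm{\cC\xi}^2-|\ip\xi{g_*}|^2\to0$ uniformly on the unit ball.
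\end{proof}

Finally we need a rough nonlinear estimate in a uniformly local norm adapted to the layer. For a function $W$ on $\R^3$ at time $t$, put
\[
\tn W^2=\sup_{\pv\in\R^3}\sum_{|\alpha|\le8}\int\kappa^{2|\alpha|}|\p^\alpha W|^2\omega_\pv\,d\xv,\qquad
\omega_\pv=\kappa^{-3}\Big(1+\frac{|\xv-\pv|^2}{\kappa^2}\Big)^{-2}.
\]
By scaling and the Sobolev inequality,
\begin{equation}\label{sob}
C^{-1}\max_{|\alpha|\le6}\kappa^{|\alpha|}\norm{\p^\alpha W}_{L^\infty}\le\tn W\le C\max_{|\alpha|\le8}\kappa^{|\alpha|}\norm{\p^\alpha W}_{L^\infty}.
\end{equation}

\begin{Lem}\label{Lem-rough}
There are $\theta_*,C_*>0$, depending only on $\gamma,\beta,m,q,t_*$, with the following property. Let $V^a$ solve \eqref{sys} up to an error $\cR$, and suppose that $\kappa^{|\alpha|}|\p^\alpha V^a|\le\theta_*$ for $|\alpha|\le10$. Let $V$ solve \eqref{sys}, and suppose that $W=V-V^a$ satisfies $\tn W\le\theta_*$ on $[0,t]$. Then, with $I(\tau,t)=\int_\tau^t\kappa^{-1}$,
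\[
\tn{W(t)}\le C_*e^{C_*I(0,t)}\tn{W(0)}+C_*\int_0^te^{C_*I(\tau,t)}\tn{\cR(\tau)}\,d\tau .
\]
\end{Lem}

This lemma is also proved in the appendix.

\section{Reformulation of the problem and proof}

Fix a nonzero, nonnegative $\varphi\in C_c^\infty(\R)$, and a function $\chi\in C_c^\infty(\R^2)$ equal to $1$ on the unit disc. Parts i) and ii) of Theorem \ref{Thm1} will follow from the next statement.

\begin{Prop}\label{Prop}
There are $q\ge1$ and $\kappa_0,c_1>0$ such that the following holds for all small $\nu$. Define $T$ by $\kappa(T)=\kappa_0$, and let $R=e^{T/2}$. Then for some $0<\e\le e^{-7T/8}$ the solution of \eqref{sys} with
\begin{equation}\label{seed}
\varrho(0)=0,\qquad v(0)=\big(\e\,\chi(y/R,z/R)\,\varphi(x)\cos y,\ 0,\ 0\big)
\end{equation}
is smooth on $[0,T]$. At some time $T'\in[T/2,T]$ it satisfies $|v_1|\ge c_1$ on a bounded set of measure at least $c_1R^2$. The same is true with $\chi\equiv1$.
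\end{Prop}

We begin with the linearization of \eqref{sys} at $V=0$, for solutions of the form $V(x,t)e^{iy}$. Writing $v=(v_1,v_2)$ for the first two components, we have
\begin{equation}\label{lin}
\begin{aligned}
&D\varrho+m^{-1}\dv v=0,\\
&Dv+U'v_1\E_2+m^{-1}\nabla\varrho=\nu\cL v-m\nu U''\varrho\,\E_2 .
\end{aligned}
\end{equation}
The third component is then given by
\begin{equation}\label{lin3}
Dv_3+qU'v_1=\nu\Delta v_3-m\nu qU''\varrho .
\end{equation}
The coefficient $U'$ in \eqref{lin} is of size $1/\kappa$. To remove it, we define the displacement $\zeta$ and its velocity $w$ by
\begin{equation}\label{disp}
D\zeta=w:=v+U'\zeta_1\E_2,\qquad \zeta=-m\nabla\Delta^{-1}\varrho\quad\text{at the initial time}.
\end{equation}
Then $D\dv\zeta=\dv v$, so $\varrho=-m^{-1}\dv\zeta$ at all times. Since $\p_tU'=\nu U'''$, the pair $Z=(\zeta,w)$ solves
\begin{equation}\label{lag}
D\zeta=w,\qquad Dw=m^{-2}\nabla\dv\zeta+\nu\cL w+F,
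\end{equation}
where
\begin{equation}\label{F}
F=\nu\big[-(U'\zeta_1')'+U'\zeta_1+iU''\zeta_2\big]\E_2-i\nu\beta\nabla(U'\zeta_1).
\end{equation}
The terms containing $U'''$ have cancelled. We set
\[
\norm\zeta_d=\norm\zeta+\norm{\dv\zeta},\qquad
\norm Z_\cH^2=\norm w^2+\norm\zeta^2+m^{-2}\norm{\dv\zeta}^2 .
\]
Note that $\norm{\zeta_1'}\le\norm\zeta_d$. One integration by parts therefore gives, for any $f\in H^1$,
\begin{equation}\label{Fest}
|\ip Ff|\le C\nu\norm\zeta_d\big(\norm{U'\nabla f}+\norm{U''f}\big).
\end{equation}
When $\kappa\le\kappa_1$, we also define, with $\sigma$ and $g$ evaluated at $\kappa(t)$,
\[
\Phi=\ip{w+(\sigma+iU)\zeta}g,\qquad A(t)=\exp\int_0^t\sigma(\kappa(\tau))\,d\tau .
\]
In the next two lemmas $C$ depends only on $\beta$.

\begin{Lem}\label{Lem-energy}
Let $m_1$ and $\kappa_1$ be small enough, and $m\le m_1$. There is a time-dependent quadratic form $\cE$ with $C^{-1}\norm Z_\cH^2\le\cE\le C\norm Z_\cH^2$ such that the solutions of \eqref{lag} satisfy
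\begin{equation}\label{E1}
\frac{d\cE}{dt}\le(1+h(\kappa)+Cm)\cE+C\cD,\qquad \cD:=\nu(1+\kappa^{-2})\norm\zeta_d\,\cE^{1/2}.
\end{equation}
If $\kappa\le\kappa_1$, they also satisfy
\begin{gather}
\frac{d\cE}{dt}\le\frac54\cE+|\Phi|^2+C\cD,\label{E2}\\
\Big|\frac{d\Phi}{dt}-\sigma\Phi\Big|\le C\nu\kappa^{-3/2}\cE^{1/2}.\label{E3}
\end{gather}
If a source $\mathfrak f$ is added to \eqref{lag}, then \eqref{E2} holds with the additional term $C\norm{\mathfrak f}_\cH\cE^{1/2}$.
\end{Lem}

\begin{proof}
Define
\[
\cB=PUP,\qquad \cN=U-\cB=QU+PUQ,\qquad \cK=U\cN-\cN\cB,\qquad \Pi=w-i\cN\zeta .
\]
The three operators are uniformly bounded, their time derivatives are $O(\nu\kappa^{-2})$, and $\cB,\cN$ are self-adjoint. Moreover
\[
P\cK P=PU^2P-\cB^2=\cC^*\cC .
\]
The system \eqref{lag} becomes
\begin{align*}
\p_t\zeta&=\Pi-i\cB\zeta,\\
\p_t\Pi&=-i(U+\cN)\Pi+\cK\zeta+m^{-2}\nabla\dv\zeta+\nu\cL w+F-i(\p_t\cN)\zeta .
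\end{align*}
In particular $Q\Pi=Q\p_t\zeta$ and $\dv\Pi=\p_t\dv\zeta$. The quantity
\[
E=\norm\Pi^2+\norm\zeta^2+m^{-2}\norm{\dv\zeta}^2
\]
is equivalent to $\norm Z_\cH^2$, and
\begin{equation}\label{dE}
\frac12\frac{dE}{dt}=\re\ip{(1+\cK)\zeta}\Pi+\re\ip{\nu\cL w+F-i(\p_t\cN)\zeta}\Pi .
\end{equation}

By \eqref{Q}, $\norm{Q\zeta}\le mE^{1/2}$. Hence
\[
\ip{(1+\cK)\zeta}\Pi=\ip{(P+\cC^*\cC)\zeta}\Pi+\ip{\cK P\zeta}{Q\p_t\zeta}+O(mE).
\]
The middle term is a time derivative up to small errors:
\[
\ip{\cK P\zeta}{Q\p_t\zeta}=\frac d{dt}\ip{\cK P\zeta}{Q\zeta}+O\big(mE+\nu\kappa^{-2}\norm\zeta E^{1/2}\big).
\]
We therefore set
\[
\cE=E-2\re\ip{\cK P\zeta}{Q\zeta}=(1+O(m))E .
\]

For the last term of \eqref{dE}, \eqref{Q} gives
\[
\norm{\nabla\cN\zeta}\le\norm{\dv(U\zeta)}+\norm{\nabla(UQ\zeta)}\le C(1+\kappa^{-1})\norm\zeta_d .
\]
Together with $\re\ip{\cL w}w\le-\norm{\nabla w}^2$ and \eqref{Fest}, this bounds that term by
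\[
-\nu\norm{\nabla w}^2+C\nu(1+\kappa^{-1})\norm\zeta_d\norm{\nabla w}+C\cD\le C\cD .
\]
We have shown that
\begin{equation}\label{dE2}
\frac{d\cE}{dt}\le2\re\ip{(P+\cC^*\cC)\zeta}\Pi+Cm\cE+C\cD ,
\end{equation}
and \eqref{E1} follows from Lemma \ref{Lem-C}.

Next, let $o(1)$ denote quantities that tend to zero with $(\kappa,m)$. By \eqref{gstar}, we have $(\cN+U)g_*=2\sgn(x)g_*+o(1)$ in $L^2$, and $\sgn(x)g_*$ lies in the range of $Q$. Since $w+iU\zeta=\Pi+i(\cN+U)\zeta$, Lemma \ref{Lem-mode} gives
\[
\Phi=\ip{\Pi+\zeta}{g_*}+o(1)E^{1/2}.
\]
By Lemma \ref{Lem-C} and the inequality $4\re(z_1\bar z_2)\le|z_1+z_2|^2$,
\[
2\re\ip{\cC^*\cC\zeta}\Pi=2\re\big(\ip\zeta{g_*}\overline{\ip\Pi{g_*}}\big)+o(1)E\le\tfrac12|\Phi|^2+o(1)E .
\]
As $2\re\ip{P\zeta}\Pi\le E$, \eqref{dE2} implies \eqref{E2}. The statement about a source holds because $\cE$ is a bounded quadratic form on $\cH$.

Finally, \eqref{lag} and \eqref{adj} give
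\[
\frac{d\Phi}{dt}-\sigma\Phi=\nu\ip w{\cL g}+\ip Fg+\ip{w+(\sigma+iU)\zeta}{\p_tg}+\ip{(\p_t\sigma+i\nu U'')\zeta}g .
\]
The norms $\norm{\cL g}$, $\norm{U'\nabla g}$ and $\norm{U''g}$ are at most $C\kappa^{-3/2}$ by Lemma \ref{Lem-mode}. Also $\norm{\p_tg}+|\p_t\sigma|\le C\nu\kappa^{-3/2}$ by \eqref{basic}. With \eqref{Fest}, this proves \eqref{E3}.
\end{proof}

Let $V_*$ be the solution of \eqref{lin}, \eqref{lin3} with $(\varrho,v_1,v_2,v_3)(0)=(0,\varphi,0,0)$. Let $Z_*$ be the corresponding solution of \eqref{lag}, so that $\zeta(0)=0$ and $w(0)=(\varphi,0)$.

\begin{Lem}\label{Lem-growth}
There is $t_1\ge1$, depending only on $\beta$, such that the following holds if $m_1,\kappa_1$ are small enough, $m\le m_1$, $\nu\le1$ and $\kappa(t)\le\kappa_1$.
\begin{itemize}
\item[i)] Every solution of \eqref{lag} satisfies
\[
\norm{Z(t)}_\cH\le C\frac{A(t)}{A(\tau)}\norm{Z(\tau)}_\cH\qquad\text{for }t_1\le\tau\le t .
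\]
\item[ii)] There is $C'$, independent of $\nu$ and $t$, such that for small $\nu$ and $t\ge t_1$,
\[
A(t)/C'\le\norm{Z_*(t)}_\cH\le C'\big(1+\nu^{-1/16}e^{-t/8}\big)A(t).
\]
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{basic} we can choose $t_1$ so that $C\cD\le\cE/4$ in \eqref{E2} for $t\ge t_1$. Then
\begin{equation}\label{E4}
\frac{d\cE}{dt}\le\frac32\cE+|\Phi|^2\qquad\text{for }t\ge t_1 .
\end{equation}
Put $X=\cE^{1/2}/A$ and $Y=\Phi/A$. Since $2\sigma\ge\frac32+\frac14$, we get
\begin{equation}\label{X}
X(t)\le e^{-(t-\tau)/8}X(\tau)+2\sup_{[\tau,t]}|Y|\qquad\text{for }t_1\le\tau\le t .
\end{equation}
By \eqref{E3}, $|dY/dt|\le C\nu\kappa^{-3/2}X$. By \eqref{basic},
\begin{equation}\label{int}
\nu\kappa^{-3/2}\le\nu^{1/4}t^{-3/4},\qquad \int_0^t\nu\kappa^{-3/2}\le\kappa(t)^{1/2}.
\end{equation}
Inserting \eqref{X}, and taking $\kappa_1$ so small that $C\kappa_1^{1/2}\le\frac14$, we obtain
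\begin{equation}\label{Y}
\sup_{[\tau,t]}|Y-Y(\tau)|\le C\nu^{1/4}X(\tau)+\frac14\sup_{[\tau,t]}|Y| .
\end{equation}
As $|Y|\le CX$, part i) follows from \eqref{X} and \eqref{Y}.

For ii) we must first cross the interval $[0,t_1]$, on which the coefficient in $\cD$ is singular. Let $M(t)=\sup_{[0,t]}\cE$. Since $\zeta(0)=0$,
\[
\norm{\zeta(t)}\le\int_0^t\norm w\le CtM^{1/2},\qquad \norm{\dv\zeta}\le CmM^{1/2}.
\]
Hence \eqref{E1} and \eqref{basic} give
\[
\frac{d\cE}{dt}\le C\Big(1+\frac m{t+\nu t_*}\Big)M\qquad\text{on }[0,t_1].
\]
By Gronwall's inequality, $M(t_1)\le C'\nu^{-Cm}\le C'\nu^{-1/8}$ if $m_1$ is small. Then \eqref{E3} and \eqref{int} yield
\[
|Y(t_1)-Y(0)|\le C'\kappa(t_1)^{1/2}\nu^{-1/16}\le C'\nu^{3/16}.
\]
Now \eqref{Y} with $\tau=t_1$ shows that
\[
\sup_{[t_1,t]}|Y-Y(0)|\le\tfrac13|Y(0)|+C'\nu^{3/16}.
\]
By Lemma \ref{Lem-mode} ii), $Y(0)=\int\varphi\,\bar g_1$ is close to $2^{-1/2}\int\varphi e^{-|x|}>0$. So $|Y|$ is bounded above and below for small $\nu$. The lower bound in ii) follows from $|Y|\le CX$, and the upper bound from \eqref{X}.
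\end{proof}

\textbf{Choice of $q$ and $\kappa_0$.} The number $\kappa_1$ is now fixed. Since $h(\kappa_1)<1$ and $\sigma\to1$ as $(\kappa,m)\to(0,0)$, we can fix $q$ so large and $\kappa_0\le\kappa_1/2$ so small that $m\le m_1$ and
\begin{equation}\label{choice}
1+h(\kappa_1)+Cm<2\sigma(2\kappa_0),
\end{equation}
where $C$ is the constant in \eqref{E1}. From now on constants may depend on $q$ and $\kappa_0$, but never on $\nu$. Note that $4\nu T\to\kappa_0^2$ as $\nu\to0$.

Let $\eta\in(0,\frac12)$, to be chosen later. We split $[0,T]$ at the time $\eta T$. On $[\eta T,T]$ we have $\sqrt\eta\,\kappa_0\le\kappa\le\kappa_0$, so all $x$-derivatives of $U$ are bounded there.

\begin{Lem}\label{Lem-harm}
Let $n\in\mathbb Z$, $s\in\mathbb N$, and let $\nu$ be small. Let $V(x,t)e^{iny}$ solve the linearization of \eqref{sys} at $0$. Then
\begin{equation}\label{early}
\norm{V(t)}_s\le e^{C_0\sqrt\eta\,T}\norm{V(\tau)}_s\qquad\text{for }0\le\tau\le t\le\eta T,
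\end{equation}
where $C_0$ does not depend on $\eta$. For $\eta T\le\tau\le t\le T$,
\begin{equation}\label{late}
\norm{V(t)}_s\le C(1+t-\tau)^{2s+1}\exp\Big(\int_\tau^t\sigma_n\Big)\norm{V(\tau)}_s,
\end{equation}
where $C=C(n,s,\eta)$ and
\[
\sigma_0=0,\qquad \sigma_{\pm1}=\sigma(\kappa),\qquad \sigma_n=|n|\,\sigma(2\kappa)\quad\text{for }|n|\ge2 .
\]
\end{Lem}

\begin{proof}
The derivative $\p_x^jV$ solves the same system as $V$, with a source that is linear in $V,\dots,\p_x^{j-1}V$. The coefficients of this source are $O(\nu^{-j-2})$ on $[0,T]$ and $O(1)$ on $[\eta T,T]$. By Duhamel's formula it is enough to prove both bounds for $s=0$. In \eqref{early}, powers of $\nu^{-1}$ and $T$ are absorbed by the exponential.

The standard $L^2$ estimate gives $\frac d{dt}\norm V\le C\kappa^{-1}\norm V$. Since $\int_0^{\eta T}\kappa^{-1}\le(\eta T/\nu)^{1/2}\le C\sqrt\eta\,T$, this proves \eqref{early}.

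Consider \eqref{late}. For $n=0$, the pair $(\varrho,v_1)$ solves a closed system with nonincreasing $L^2$ norm, and $v_2,v_3$ solve heat equations with sources $O(|\varrho|+|v_1|)$. The case $n<0$ follows from $n>0$ by conjugation.

For $n\ge1$, the change of variables $(x,t)\mapsto(nx,nt)$ turns the system into \eqref{lin}, \eqref{lin3}, with $(\nu,\kappa)$ replaced by $(n\nu,n\kappa)$. The relation \eqref{U} keeps its form. Define $Z$ by \eqref{disp} with initial time $\tau$. Then $\norm{Z(\tau)}_\cH\le C\norm{V(\tau)}$, and $\norm{(\varrho,v_1,v_2)}\le C\norm Z_\cH$ at all later times.

While $n\kappa\le\kappa_1$, Lemma \ref{Lem-growth} i) bounds the growth rate of $\norm Z_\cH$ by $n\sigma(n\kappa)$. This is at most $\sigma_n$, because $\sigma$ is decreasing. If $n\kappa\ge\kappa_1$, then $n\ge2$, and \eqref{E1} and \eqref{choice} bound the rate by $n\sigma(2\kappa_0)\le\sigma_n$ for small $\nu$. Finally, \eqref{lin3} gives $\frac d{dt}\norm{v_3}\le C\norm{(\varrho,v_1)}$.
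\end{proof}

We measure the approximate solution by a majorant whose rate lies strictly between $\sigma(2\kappa)$ and $\sigma(\kappa)$:
\[
B(t)=A(T)\exp\Big(-\int_{\max\{t,\eta T\}}^T\sigma\big(\tfrac32\kappa(\tau)\big)\,d\tau\Big).
\]
Since $\p_\kappa\sigma\le-c$, there is $c_2>0$, independent of $\eta$, such that on $[0,T]$
\begin{equation}\label{B}
A(t)\le B(t),\qquad e^{c_2T}\le B(t)\le A(T)e^{-(T-t)/4}.
\end{equation}
Indeed, $\ln B(\eta T)\ge\int_{T/2}^T\big(\sigma(\kappa)-\sigma(\frac32\kappa)\big)dt$.

\medskip
\textbf{The approximate solution.} Let $N\ge2$ be an integer, and let $\mathbf y=(y,z)/R$ be the slow variable. For a small $\theta>0$ we set $\e=\theta/A(T)$ and
\[
V^a=\sum_{j=1}^N\sum_{l=0}^N\e^jR^{-l}\,V_{j,l}(t,x,y,\mathbf y),\qquad
V_{1,0}=\chi(\mathbf y)\re\big(V_*e^{iy}\big).
\]
To determine the other profiles, replace $\nabla$ in \eqref{sys} by
\[
(\p_x,\ \p_y+R^{-1}\p_{\mathbf y_1},\ R^{-1}\p_{\mathbf y_2}),
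\]
expand the functions of $\varrho$ by Taylor's formula, and cancel the coefficient of $\e^jR^{-l}$. Then $V_{j,l}$ solves the linearized system in $(t,x,y)$, with $\mathbf y$ as a parameter, with zero initial data, and with a source $S_{j,l}$.

The source is a sum of products of derivatives, of order at most two, of earlier profiles. In each product the indices $j'$ add up to $j$ and the indices $l'$ add up to at most $l$. The linear terms have $l'<l$. By induction, $V_{j,l}$ is a trigonometric polynomial of degree at most $j$ in $y$, and it vanishes for $\mathbf y\notin\operatorname{supp}\chi$. The initial value of $V^a$ is \eqref{seed}. We denote by $\cR$ the error of $V^a$ in \eqref{sys}, and we write
\[
[V]_s=\sup_{y,\mathbf y}\sum_{|\alpha|\le s}\norm{\p^\alpha_{x,y,\mathbf y}V}.
\]

\begin{Lem}\label{Lem-app}
Given $N$, there are $\eta\in(0,\frac12)$ and $C$ such that, for small $\theta$ and $\nu$ and for $0\le t\le T$,
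\begin{gather}
[V_{j,l}(t)]_{12}\le CB(t)^je^{lT/4}\qquad(1\le j\le N,\ 0\le l\le N),\label{Vjl}\\
\tn{\cR(t)}\le C\big((\e B(t))^{N+1}+e^{-NT/4}\big).\label{res}
\end{gather}
\end{Lem}

\begin{proof}
There are finitely many profiles, and each step of their construction uses two more derivatives of the previous ones. So only the norms $[\cdot]_s$ with $s\le s_N$ occur, for some $s_N$.

\emph{Step 1: the interval $[0,\eta T]$.} By \eqref{early} and Duhamel's formula, all these norms of all the profiles are at most $e^{C_N\sqrt\eta\,T}$, with $C_N$ independent of $\eta$. Integrating \eqref{disp}, we get a bound of the same form for $\norm{\p_x^sZ_*}_\cH$. We fix $\eta$ so that $C_N\sqrt\eta\le c_2/2$. By \eqref{B}, all these quantities are then at most $B^{1/2}$ on $[0,\eta T]$.

\emph{Step 2: the leading profile on $[\eta T,T]$.} We claim that
\begin{equation}\label{lead}
\norm{\p_x^sZ_*(t)}_\cH\le CB(t).
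\end{equation}
For $s=0$ this follows from Lemma \ref{Lem-growth} ii). For $s\ge1$, the function $\p_x^sZ_*$ solves \eqref{lag} with a commutator $\mathfrak f_s$ as source. By \eqref{lag} and \eqref{F},
\[
\norm{\mathfrak f_s}_\cH\le C\sum_{r<s}\norm{\p_x^rZ_*}_\cH+C\nu\norm{\p_x^sZ_*}_\cH .
\]
Moving the derivatives onto $g$ and $Ug$, we see that the value of $\Phi$ on $\p_x^sZ_*$ is at most $C\norm{Z_*}_\cH$. Let $\cE_s$ be the value of $\cE$ on $\p_x^sZ_*$. For small $\nu$, the version of \eqref{E4} with a source gives
\[
\frac{d\cE_s}{dt}\le\frac{13}8\cE_s+C\sum_{r<s}\cE_r .
\]
The growth rate of $B^2$ is at least $\frac{15}8$. So \eqref{lead} follows by induction from Step 1. It gives the required bounds on $(\varrho,v_1,v_2)$, and \eqref{lin3} then gives those on $v_3$. Hence $[V_{1,0}]_s\le CB$.

\emph{Step 3: the other profiles on $[\eta T,T]$.} We argue by induction. If $j=1$ and $l\ge1$, then $[S_{1,l}]_s\le CBe^{(l-1)T/4}$. The rate in \eqref{late} is at most $\frac{17}{16}$, and the rate of $B$ is at least $\frac{15}{16}$. Thus Duhamel's formula loses at most the factor $CT^{2s+2}e^{T/8}\le e^{T/4}$.

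If $j\ge2$, then $[S_{j,l}]_s\le CB^je^{lT/4}$, and only the modes $|n|\le j$ occur. For these modes
\[
\sigma_n\le j\,\sigma(2\kappa)\le j\,\sigma(\tfrac32\kappa)-c\sqrt\eta .
\]
So $B^j$ grows strictly faster than the propagator in \eqref{late}, and Duhamel's formula loses only a constant. This proves \eqref{Vjl}.

\emph{Step 4: the error.} By \eqref{Vjl}, $|V^a|\le C\theta$, so Taylor's formula applies. Every term left in $\cR$ has order at least $N+1$ in $\e$ or in $R^{-1}$. Since $\e B\le\theta$ and $e^{T/4}/R=e^{-T/4}$, \eqref{Vjl} and \eqref{sob} give \eqref{res}. On $[0,\eta T]$ the derivatives of $\ub$ contribute powers of $\nu^{-1}$. These are absorbed by the spare factor $B^{1/2}$ from Step 1.
\end{proof}

The next lemma shows that the growth of $Z_*$ is visible in the normal velocity $v_{*1}$ of $V_*$.

\begin{Lem}\label{Lem-v1}
There are $K,c_3>0$ such that, for small $\nu$, some $T'\in[T-K,T]$ satisfies $\norm{v_{*1}(T')}_{L^\infty}\ge c_3A(T)$.
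\end{Lem}

\begin{proof}
Let $V^\flat$ consist of the components $(\varrho,v_1,v_2)$ of $V_*$. On $[T/2,T]$, \eqref{lin} and \eqref{disp} give
\begin{gather*}
\frac d{dt}\norm{V^\flat}\le\norm{U'}\,\norm{v_{*1}}_{L^\infty}+C\nu\norm{V^\flat},\\
\frac d{dt}\norm{\zeta_1}\le\norm{V^\flat},\qquad
\frac d{dt}\norm{\zeta_2}\le\norm{V^\flat}+C\norm{\zeta_1}.
\end{gather*}
Let $K\ge1$, and let $\nu$ be so small that $\nu K\le1$ and $K\le T/2$. Then
\[
\norm{Z_*(T)}_\cH\le CK^2\Big(\norm{Z_*(T-K)}_\cH+K\sup_{[T-K,T]}\norm{v_{*1}}_{L^\infty}\Big).
\]
By Lemma \ref{Lem-growth} ii), the left side is at least $A(T)/C$, while $\norm{Z_*(T-K)}_\cH\le Ce^{-K/2}A(T)$. It suffices to fix $K$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
Let $C_*$ be the constant in Lemma \ref{Lem-rough}. Fix $N$ with $N/4\ge2C_*/\kappa_0+1$, and then fix $\eta$ by Lemma \ref{Lem-app}. By \eqref{Vjl}, $V^a$ satisfies the hypothesis of Lemma \ref{Lem-rough} when $\theta$ is small.

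Let $V$ be the solution with data \eqref{seed}, and let $W=V-V^a$, so that $W(0)=0$. By \eqref{basic},
\[
I(\tau,T)=\frac{\kappa_0-\kappa(\tau)}{2\nu}=\frac{2(T-\tau)}{\kappa_0+\kappa(\tau)}\le\frac{2(T-\tau)}{\kappa_0}.
\]
As long as $t\le T$ and $\tn W\le\theta_*$, Lemma \ref{Lem-rough}, \eqref{res} and \eqref{B} therefore give
\begin{align*}
\tn{W(t)}&\le C\int_0^Te^{2C_*(T-\tau)/\kappa_0}\big(\theta^{N+1}e^{-N(T-\tau)/4}+e^{-NT/4}\big)\,d\tau\\
&\le C\big(\theta^{N+1}+Te^{-T}\big).
\end{align*}
The right side is less than $\theta_*/2$ for small $\theta$ and $\nu$. By continuity and \eqref{sob}, the solution exists and is smooth on $[0,T]$, and the bound holds throughout. Together with \eqref{Vjl}, this shows that at the time $T'$ of Lemma \ref{Lem-v1},
\[
\Big\|v_1-\frac\theta{A(T)}\chi(\mathbf y)\re\big(v_{*1}e^{iy}\big)\Big\|_{L^\infty}\le C\big(\theta^2+e^{-T/4}\big).
\]

By \eqref{Vjl} again, $v_{*1}(T')/A(T)$ is uniformly Lipschitz in $x$. So its modulus is at least $c_3/2$ on an interval of fixed length. For $x$ in this interval, $|\re(v_{*1}e^{iy})|\ge c_3A(T)/4$ on two thirds of each period in $y$. We now fix $\theta$ so small that $C\theta\le c_3/16$. For small $\nu$ it follows that $|v_1(T')|\ge c_3\theta/8$ on a subset of $\{|\mathbf y|\le1\}$ which is bounded and has measure at least $cR^2$. Finally $\e=\theta/A(T)\le e^{-7T/8}$.

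If $\chi\equiv1$, the profiles with $l\ge1$ vanish. The same argument then applies to solutions that are $2\pi$-periodic in $y$ and independent of $z$.
\end{proof}

\medskip
\noindent\textbf{Proof of the main results.} We return to the original variables.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Each of $\nu^{-1}$, $k^{-1}$ and $T$ is comparable to $L$. So the time $T_L=T'/(kmc_*)$ is comparable to $L^2$. Let $\wv_L$ be the field \eqref{seed} in the original variables. It is smooth and compactly supported, and
\[
\norm{\wv_L}_{H^s(\R^3)}\le C_sk^{-3/2}R\,\e\le C_se^{-T/4}.
\]
By Proposition \ref{Prop}, $|u_1(T_L)|\ge c_0:=mc_*c_1$ on a bounded set $\Sigma_L$ of measure at least $c_1k^{-3}e^T$. This proves i). For ii) we take $\chi\equiv1$. A $2\pi$-periodic function of $y$ is $L$-periodic in $x_2$ and $x_3$, and the norm of the datum in $H^s(\Omega_L)$ is at most $C_sL^{3/2}\e$.

For iii), apply Lemma \ref{Lem-rough} with $V^a=0$ and one fixed value of $\nu$. Then $I(0,t)\le C\sqrt t$. Hence $\tn{V(t)}\le Ce^{C\sqrt t}\norm{(\phi_0,\psi_0)}_{H^8}$ as long as the right side is small, and \eqref{sob} gives the claim.
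\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
We use the relative entropy. For two solutions $(\rho,\uv)$ and $(\hat\rho,\hat\uv)$ of \eqref{NS}, set $\phi=\rho-\hat\rho$, $\psi=\uv-\hat\uv$ and
\[
H=\frac12\rho|\psi|^2+\rho\int_{\hat\rho}^\rho\frac{p(r)-p(\hat\rho)}{r^2}\,dr .
\]
With $\cL_0=\mu\Delta+(\mu+\lambda)\nabla\dv$, one has the standard identity
\begin{equation}\label{rel}
\begin{aligned}
&\p_tH+\dv\big(H\uv+(p(\rho)-p(\hat\rho))\psi\big)-\psi\cdot\cL_0\psi\\
&\qquad=-\rho\,(\psi\cdot\nabla\hat\uv)\cdot\psi-\big(p(\rho)-p(\hat\rho)-p'(\hat\rho)\phi\big)\dv\hat\uv-\frac\phi{\hat\rho}\,\psi\cdot\cL_0\hat\uv .
\end{aligned}
\end{equation}

Suppose that $\rho+\rho^{-1}+|\uv|\le M$. Taking $(\hat\rho,\hat\uv)=(\rb,\ub)$ and integrating \eqref{rel} over $\R^3$, we get
\[
\frac d{dt}\int H\le\Big(\frac C{\sqrt{1+t}}+\frac{C_M}{1+t}\Big)\int H,
\]
with $C$ independent of $M$. This proves the upper bound in \eqref{gen2} for every bounded global solution.

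Now let $L\ge L_0$ be an integer, and let $(\hat\rho,\hat\uv)$ be the solution of Theorem \ref{Thm1} i). On $[0,T_L]$ it is bounded in $W^{2,\infty}$ and its density stays away from zero. Multiply \eqref{rel} by $\omega=\exp(-\sqrt{1+|\xv|^2})$, which satisfies $|\nabla\omega|\le\omega$, and integrate. The viscous cross term is absorbed by the dissipation. If $M\le L$, Gronwall's inequality gives
\begin{equation}\label{loc}
\int\omega\,|(\phi,\psi)(T_L)|^2\le C_L\int\omega\,|(\phi,\psi)(0)|^2,
\end{equation}
where $C_L$ does not depend on $(\rho,\uv)$. Since $\Sigma_L$ is bounded, there is $\delta_L>0$ with the following property. If the integral on the right of \eqref{loc} is less than $\delta_L$, then $\norm{\psi(T_L)}_{L^2(\Sigma_L)}\le\frac12c_0|\Sigma_L|^{1/2}$. In that case $\norm{u_1(T_L)}_{L^2(\Sigma_L)}\ge\frac12c_0|\Sigma_L|^{1/2}$, and so
\begin{equation}\label{low}
\norm{u_1(T_L)}_{L^\infty}\ge\frac{c_0}2,\qquad \norm{u_1(T_L)}_{L^2}\ge\frac{c_0}2e^{cL/2}.
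\end{equation}

Let $\mathcal O_L$ be the set of $(\phi_0,\psi_0)\in\mathcal X^s$ for which some vector $\pv=(0,p_2,p_3)$ satisfies
\[
\int\omega(\xv)\,\big|(\phi_0,\psi_0)(\xv+\pv)-(0,\wv_L(\xv))\big|^2d\xv<\delta_L .
\]
This set is open. The layer is invariant under translation by $\pv$. Hence \eqref{low} holds for every global solution with data in $\mathcal O_L$ and $M\le L$.

Given any $(\phi_0,\psi_0)\in\mathcal X^s$, we have $\int\omega\,|(\phi_0,\psi_0)(\cdot+\pv)|^2\to0$ as $|\pv|\to\infty$. So $(\phi_0,\psi_0+\wv_L(\cdot-\pv))$ belongs to $\mathcal O_L$ for large $|\pv|$. Since $\norm{\wv_L}_{H^s}\to0$, the open set $\bigcup_{L\ge n}\mathcal O_L$ is dense for each $n$. By Baire's theorem,
\[
\mathcal G=\bigcap_{n\ge L_0}\ \bigcup_{L\ge n}\mathcal O_L
\]
is a dense $G_\delta$ subset of $\mathcal X^s$.

A bounded global solution with data in $\mathcal G$ satisfies \eqref{low} for infinitely many $L$. As $cL^2\le T_L\le CL^2$, this gives \eqref{gen1} and the lower bound in \eqref{gen2}. Finally, a global solution that converges uniformly to $(\rb,\ub)$ is bounded and has $\norm{u_1(t)}_{L^\infty}\to0$, which contradicts \eqref{gen1}.
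\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lem-mode}]
Let $X=x/\kappa$ and $G(X)=(\sigma-i\Theta(X))^2$, with $\sigma$ real and close to $1$. Suppose that $r(X)$ solves the Riccati equation
\begin{equation}\label{ric}
\frac{dr}{dX}=\kappa\big[G-(m^2+G^{-1})r^2\big]\qquad\text{on }\R .
\end{equation}
Define
\begin{equation}\label{gdef}
g_1=2^{-1/2}\exp\int_0^x(m^2+G^{-1})r\,dx',\qquad g_2=\frac{ir}Gg_1 .
\end{equation}
Then $\dv g=m^2rg_1$ and $\nabla(rg_1)=Gg$, so $g$ solves \eqref{adj}.

To solve \eqref{ric}, put $G_+=(\sigma-i)^2$ and $r_+=-G_+(1+m^2G_+)^{-1/2}$. The bracket in \eqref{ric} vanishes at $(G,r)=(G_+,r_+)$. On $X\ge0$ consider
\begin{equation}\label{inteq}
r(X)=r_+-\kappa\int_X^\infty\big[G-(m^2+G^{-1})r^2\big]\,dX'
\end{equation}
in the Banach space of continuous functions with $\sup e^X|r-r_+|<\infty$. Since $G-G_+$ decays like a Gaussian, the right side is an analytic map of $r-r_+$ and of $(\sigma,\kappa,m)$, and it reduces to $r_+$ at $\kappa=0$. By the implicit function theorem, \eqref{inteq} has a solution which is analytic in $(\sigma,\kappa,m)$ near $(1,0,0)$.

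As $G(-X)=\overline{G(X)}$, the function $-\overline{r(-X)}$ solves \eqref{ric} on $X\le0$. The two pieces form a smooth solution on $\R$ exactly when $\re r(0)=0$. For $m=0$,
\[
\re r(0)=1-\sigma^2-\kappa\re\int_0^\infty\Big(G-\frac{G_+^2}G\Big)dX+O(\kappa^2),
\]
and $G_+^2=-4$ at $\sigma=1$. A second application of the implicit function theorem gives a real analytic root $\sigma(\kappa,m)$, with $\sigma(0,0)=1$ and
\[
\p_\kappa\sigma(0,0)=-\frac12\int_0^\infty(1-\Theta^2)\Big(1+\frac4{(1+\Theta^2)^2}\Big)dX<0 .
\]
This proves i).

For $X\ge0$ we have
\[
(m^2+G^{-1})r=-(1+m^2G_+)^{1/2}+O(e^{-X}),\qquad \frac rG=-(1+m^2G_+)^{-1/2}+O(e^{-X}).
\]
The remainders obey the same bound after differentiation in $X$, or in $\kappa$ at fixed $X$. The formulas for $X\le0$ follow by reflection. By \eqref{gdef}, we obtain $|g|\le Ce^{-|x|/2}$ and $g\to g_*$ pointwise for $x\ne0$, which proves ii). We also obtain
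\begin{align*}
|\p_x^jg|&\le C_j\big(1+\kappa^{-j}e^{-|x|/\kappa}\big)e^{-|x|/2},\\
|\p_\kappa g|&\le C\big(1+|x|+\kappa^{-1}e^{-|x|/(2\kappa)}\big)e^{-|x|/2},
\end{align*}
and iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem-rough}]
By \eqref{basic} we have $\nu\kappa^{-2}\le C\kappa^{-1}$. Therefore
\begin{equation}\label{w}
|\p_t\omega_\pv|+|\nabla\omega_\pv|\le\frac C\kappa\omega_\pv,\qquad \frac1\kappa\frac{d\kappa}{dt}\le\frac C\kappa,\qquad |\p^\alpha\ub|\le C\kappa^{-|\alpha|}.
\end{equation}
If $\theta_*$ is small, \eqref{sob} gives $|m\varrho|\le\frac12$ and $\kappa^{|\alpha|}|\p^\alpha V|\le1$ for $|\alpha|\le6$. In particular $|\p_t\varrho|\le C/\kappa$.

Write $W=(W_0,\mathbf W)$, and subtract the two systems, keeping the coefficients of $V$:
\begin{align*}
&\p_tW_0+\uv\cdot\nabla W_0+\frac{1+m\varrho}m\dv\mathbf W=f_0-\cR_0,\\
&\p_t\mathbf W+\uv\cdot\nabla\mathbf W+\frac{(1+m\varrho)^{\gamma-2}}m\nabla W_0-\frac\nu{1+m\varrho}\cL\mathbf W=\mathbf f-\mathbf R .
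\end{align*}
Here $\cR=(\cR_0,\mathbf R)$. Each term of $(f_0,\mathbf f)$ is the product of three factors: a component of $W$, a smooth function of $(\varrho,\varrho^a)$, and either a first derivative of $(\ub,V^a)$ or $\nu$ times a second derivative.

Apply $\p^\alpha$, $|\alpha|\le8$, to both equations. Multiply the first by $\kappa^{2|\alpha|}\omega_\pv(1+m\varrho)^{\gamma-3}\p^\alpha W_0$ and the second by $\kappa^{2|\alpha|}\omega_\pv\p^\alpha\mathbf W$, then integrate and sum. The first-order part is symmetric for these multipliers. The resulting energy is
\[
J_\pv=\sum_{|\alpha|\le8}\int\kappa^{2|\alpha|}\omega_\pv\big((1+m\varrho)^{\gamma-3}|\p^\alpha W_0|^2+|\p^\alpha\mathbf W|^2\big)d\xv .
\]

In each commutator at most one factor carries more than six derivatives of $W$, and the other factors are bounded pointwise by \eqref{sob} and \eqref{w}. Derivatives of order nine occur only on $\mathbf W$, and always with a factor $\nu$. These terms are absorbed by the dissipation
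\[
c\nu\sum_{|\alpha|\le8}\int\kappa^{2|\alpha|}\omega_\pv|\nabla\p^\alpha\mathbf W|^2d\xv ,
\]
at the cost of $C\nu\kappa^{-2}J_\pv$. Apart from the terms containing $\cR$, all the others are at most $C\kappa^{-1}J_\pv$. Hence
\[
\frac{dJ_\pv}{dt}\le\frac C\kappa J_\pv+C\tn\cR\,J_\pv^{1/2}.
\]
Gronwall's inequality and the supremum over $\pv$ complete the proof.
\end{proof}

\end{document}
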